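\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\y}{\mathfrak{y}}

\title{Polar harmonic Maass forms and elliptic duality for arbitrary Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
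In this paper, we extend the theorems of Bringmann, Jenkins, and Kane on polar harmonic Maass forms from $\SL_2(\Z)$ and negative even weight to every Fuchsian group, every real weight $\leq 0$, and every unitary multiplier system. In weight zero the Poincar\'e series need not converge absolutely. We show that they converge when ordered by matrix norm, even for infinitely generated groups; a residue condition and an additive normalization are needed in a single exceptional case. We also prove a duality for all elliptic coefficients. Examples show that the range of weights is optimal and that the normalization cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A polar harmonic Maass form transforms like a modular form, is annihilated by the hyperbolic Laplacian, and may have isolated singularities in the upper half-plane $\HH$. Such functions arise from the resolvent kernel \cite{Fa}, from Fourier expansions of meromorphic modular forms \cite{BK2}, and from higher Green's functions \cite{BKP,BrF}. They are linked to meromorphic forms by the operators
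\[
\xi_{\kappa}:=2iy^{\kappa}\overline{\frac{\partial}{\partial\overline z}},\qquad D^{k-1}:=\left(\frac1{2\pi i}\frac{\partial}{\partial z}\right)^{k-1}.
\]
For $\SL_2(\Z)$ and even $k\geq4$, Bringmann, Jenkins, and Kane \cite{BJK} constructed Poincar\'e series spanning the polar harmonic cusp forms of weight $2-k$ (our $k$ is their $2k$). They showed that both operators send these to the meromorphic Poincar\'e series of Petersson \cite{Pe}. From this they obtained a splitting of the meromorphic cusp forms into three parts and a duality between elliptic coefficients.

Here we determine how far these results extend. Let $\Gamma$ be any \emph{Fuchsian group}, by which we mean a discrete subgroup of $G:=\SL_2(\R)$ containing $-I$. It may be infinitely generated and may have infinite covolume. Unless stated otherwise, $k\geq2$ is real and $v$ is a unitary multiplier system of weight $2-k$ on $\Gamma$. A function has \emph{type $(\kappa,v)$} if $F|_\kappa M=v(M)F$ for all $M\in\Gamma$. We write $y,\y,\eta$ for the imaginary parts of $z,\z,\varrho\in\HH$ and $d(z,\z)$ for the hyperbolic distance, and we put
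\[
m_\Gamma(z):=\min\Big\{1,\sum_{M\in\Gamma}e^{-d(Mz,i)}\Big\}.
\]
The group is of \emph{convergence} or \emph{divergence type} according as this series converges or diverges. Groups of finite covolume are of divergence type, so $m_\Gamma=1$ for them. A condition holds \emph{near infinity} if it holds outside $\Gamma K$ for some compact $K\subset\HH$.

Let $\mathscr H_{2-k}(v)$ be the space of functions $F$ of type $(2-k,v)$ which are harmonic apart from finitely many $\Gamma$-orbits of singularities of finite order, and which satisfy
\[
y^{1-\frac k2}F(z)=O(m_\Gamma(z))\qquad\text{near infinity.}
\]
For $\SL_2(\Z)$, $v=1$, and even $k\geq 4$, the Fourier expansion shows that this is the space studied in \cite{BJK}. With $X_\z(z):=\frac{z-\z}{z-\overline\z}$ and $r_\z:=|X_\z|$, the building blocks of \cite{BJK,Pe} are, for $n\in\Z$,
\[
\varphi_n^\z(z):=(z-\overline\z)^{k-2}X_\z^n(z)\int_{r_\z^2(z)}^1t^{-n-1}(1-t)^{k-2}\,dt,\qquad
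\psi_n^\z(z):=(z-\overline\z)^{-k}X_\z^n(z).
\]
For $n<0$ let $B_n:=\int_0^1t^{-n-1}(1-t)^{k-2}dt$, and define
\[
e_n^\z:=(z-\overline\z)^{k-2}X_\z^n\quad(n\geq0),\qquad e_n^\z:=(z-\overline\z)^{k-2}X_\z^n-B_n^{-1}\varphi_n^\z\quad(n<0).
\]
By Proposition \ref{prop:exp}, every $F\in\mathscr H_{2-k}(v)$ has around each $\varrho\in\HH$ an \emph{elliptic expansion}
\begin{equation}\label{eq:exp}
F=\sum_{n\in\Z}b_{F,\varrho}(n)\varphi_n^\varrho+\sum_{n\in\Z}a_{F,\varrho}(n)e_n^\varrho .
\end{equation}
The first sum is finite and is called the \emph{principal part}. The second is smooth at $\varrho$. For $k\in\N$, let $\mathscr H^-$, $\mathscr H^0$, and $\mathscr H^+$ be the subspaces of $\mathscr H_{2-k}(v)$ whose principal parts only involve $n<0$, $0\leq n\leq k-2$, and $n\geq k-1$, respectively.

For a unitary multiplier system $v'$ of weight $k$, let $\mathbb S_k(v')$ consist of the meromorphic functions $f$ of type $(k,v')$ with finitely many orbits of poles for which $y^{k/2}|f|$ is square integrable on $\Gamma\backslash\HH$ near infinity. The holomorphic ones form a Hilbert space $S_k(v')$, which is the space of cusp forms if the covolume is finite. Let $\mathbb E_k(v')$ (resp.\ $\mathbb D_k(v')$) consist of those $f\in\mathbb S_k(v')$ which are orthogonal to $S_k(v')$ and whose principal parts only involve $\psi_n^\z$ with $-k<n<0$ (resp.\ $n\leq-k$). Inner products are taken as Cauchy principal values.

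A \emph{seed} is a finite sum $\varphi=\sum b_{\z,n}\varphi_n^\z$, and a \emph{meromorphic seed} $\psi$ is a finite linear combination of the $\psi_n^\z$. Let $\Gamma_R$ be the finite set of $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with $d(Mi,i)\leq R$, that is, with $a^2+b^2+c^2+d^2\leq2\cosh R$. We consider the partial sums
\[
\PP_R(\varphi):=\sum_{M\in\Gamma_R}\overline{v(M)}\,\varphi|_{2-k}M,\qquad
\Psi_{v',R}(\psi):=\sum_{M\in\Gamma_R}\overline{v'(M)}\,\psi|_kM .
\]
We say that $F_R$ \emph{converges} to $F$ if, on each compact set, $F-F_R$ is eventually free of singularities and tends to zero uniformly as $R\to\infty$.

One case needs separate conventions. We call $(\Gamma,k,v)$ \emph{exceptional} if $k=2$, $v=1$, and $\Gamma$ is of divergence type. In that case we regard elements of $\mathscr H_0(1)$ modulo constants. We then call $\varphi$ \emph{admissible} if $\sum_\z b_{\z,0}=0$, and $\psi$ admissible if its residues in $\HH$ sum to zero. In all other cases every seed is admissible.

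\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Fuchsian group, $k\geq2$, and $v$ a unitary multiplier system of weight $2-k$.
\begin{enumerate}
\item For admissible $\varphi$, the sums $\PP_R(\varphi)$ converge to some $\PP(\varphi)\in\mathscr H_{2-k}(v)$. In the exceptional case with infinite covolume, this holds after subtracting bounded constants $c_R$. Every $F\in\mathscr H_{2-k}(v)$ equals $\PP(\varphi)$ for an admissible seed which only involves one point from each orbit of singularities of $F$.
\item For admissible $\psi$, the sums $\Psi_{\overline v,R}(\psi)$ converge to some $\Psi_{\overline v}(\psi)\in\mathbb S_k(\overline v)$, and
\[
\mathbb S_k(\overline v)=S_k(\overline v)\oplus\mathbb E_k(\overline v)\oplus\mathbb D_k(\overline v).
\]
The last two spaces consist of the $\Psi_{\overline v}(\psi)$ with $\psi$ admissible and only involving $-k<n<0$ and $n\leq-k$, respectively. For each $\z$, the $\Psi_{\overline v}(\psi_n^\z)$ with $n\geq0$ span a dense subspace of $S_k(\overline v)$.
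\item For admissible $\varphi=\sum b_{\z,n}\varphi_n^\z$, we have
\begin{align*}
\xi_{2-k}(\PP(\varphi))&=\Psi_{\overline v}\Big(\sum\overline{b_{\z,n}}\,(4\y)^{k-1}\psi^\z_{-n-1}\Big),\\
D^{k-1}(\PP(\varphi))&=(k-2)!\,\Psi_{v}\Big(\sum b_{\z,n}\Big(-\frac{\y}{\pi}\Big)^{k-1}\psi^\z_{n+1-k}\Big)\qquad\text{if }k\in\N.
\end{align*}
\item If $k\in\N$, then $\mathscr H_{2-k}(v)=\mathscr H^-\oplus\mathscr H^0\oplus\mathscr H^+$, and the summands are mapped as follows:
\[
\begin{array}{c|ccc}
&\mathscr H^-&\mathscr H^0&\mathscr H^+\\ \hline
\xi_{2-k}&S_k(\overline v)&\mathbb E_k(\overline v)&\mathbb D_k(\overline v)\\
D^{k-1}&\mathbb D_k(v)&\mathbb E_k(v)&S_k(v)
\end{array}
\]
The four maps to $\mathbb E_k$ and $\mathbb D_k$ are bijective and preserve the set of singular points. The two maps to $S_k$ have dense image.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
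\item The setting of \cite[Theorem 1.1]{BJK} is $\Gamma=\SL_2(\Z)$, $v=1$, and $k\geq4$ even. In the arXiv version, its parts (2) and (3) are equivalences between conditions on $\xi_{2-k}(F)$ and on $D^{k-1}(F)$. These must be read modulo the kernels of the two operators, since $F=1/E_4$ has $\xi_{-4}(F)=0$ while $D^5(F)$ has a pole of order six. Part (4) gives the precise form. For example, $\xi_{2-k}(F)\in\mathbb D_k(\overline v)$ if and only if $F\in\mathscr H^++\ker\xi_{2-k}$.
\item For $k>2$, and for groups of convergence type, the series converge absolutely. This is the easier range. Related work there includes \cite{Fa,BK2} in real weight, Rao's study \cite{Ra} of weight two for groups of convergence type, and the Hodge-theoretic treatment by Brown and Fonseca \cite{BrF} of integral $k\geq3$ for subgroups of finite index in $\SL_2(\Z)$.
\item The main new case is $k=2$ for groups of divergence type. For $\Gamma_0(N)$, Bringmann and Kane \cite{BK1} constructed weight zero forms with meromorphic principal parts by Hecke's trick, and they raised the question of more general groups. For groups of finite covolume with a cusp, Bringmann, Jorgenson, and Smajlovi\'c \cite{BJS} obtained a form with a simple pole from the resolvent kernel and wrote it as a conditionally convergent sum over $\Gamma_\infty\backslash\Gamma$. Our argument requires no cusp, spectral gap, or analytic continuation.
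\end{enumerate}
\end{remarks}

The method also sums Poincar\'e's classical theta series in weight two. The representation of automorphic functions by conditionally convergent series was studied by Myrberg \cite{My}, but we have not found the following statement in the literature.

\begin{corollary}\label{cor:theta}
Let $\Gamma$ be a Fuchsian group and $v$ a unitary character of $\Gamma/\{\pm I\}$. Let $f$ be a rational function without real poles such that $f(z)=O(|z|^{-2})$ at $\infty$. If $(\Gamma,2,v)$ is exceptional, assume that $\int_\R f=0$. Then $\sum_{M\in\Gamma_R}\overline{v(M)}f(Mz)(cz+d)^{-2}$ converges to a meromorphic function of type $(2,v)$.
\end{corollary}

We turn to duality. For a seed $\varphi'=\sum b'_{\varrho,m}\varphi_m^\varrho$ and a function $F$ with expansions \eqref{eq:exp}, put
\[
\{F,\varphi'\}:=\sum_{\varrho,m}\overline{b'_{\varrho,m}}\;\eta^{k-2}a_{F,\varrho}(m).
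\]
Let $a^\z_\varrho(n,m)$ be the coefficient of $e_m^\varrho$ in $\PP(\varphi_n^\z)$, and let $c^\z_\varrho(n,m)$ be the coefficient of $\psi_m^\varrho$ in $\Psi_{\overline v}(\psi_n^\z)$.

\begin{theorem}\label{thm:dual}
For admissible seeds, we have $\{\PP(\varphi),\varphi'\}=\overline{\{\PP(\varphi'),\varphi\}}$. In particular,
\begin{align}
\eta^{k-2}a^\z_\varrho(n,m)&=\y^{k-2}\,\overline{a^\varrho_\z(m,n)}&&(m,n\in\Z),\label{eq:dual1}\\
\eta\,B_{-m-1}^{-1}\,a^\varrho_\z(-m-1,n)&=-\y\,c^\z_\varrho(-n-1,m)&&(m,n\in\N_0).\label{eq:dual2}
\end{align}
In the exceptional case we require $mn\neq0$ in \eqref{eq:dual1} and $n\neq0$ in \eqref{eq:dual2}.
\end{theorem}

\begin{remark}
Identity \eqref{eq:dual2} extends \cite[Theorem 1.2]{BJK}, an elliptic analogue of Zagier duality \cite{Za}. The factors $\eta$ and $\y$ are absent from the arXiv version of \cite{BJK}; they come from the residue \eqref{eq:res}. Identity \eqref{eq:dual1} covers all signs of $m$ and $n$. In the absolutely convergent range it reflects the symmetry of the resolvent kernel studied in \cite{Fa}.
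\end{remark}

Finally, the restrictions in Theorem \ref{thm:main} are necessary. For admissibility this is shown in the proof of the theorem. For the range of $k$ and the constants $c_R$, it is the content of the next result.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every real $k<2$ there are a Fuchsian group and a unitary multiplier system $v$ of weight $2-k$ such that $\mathbb S_k(\overline v)=S_k(\overline v)$, and such that $\xi_{2-k}(F)$ has no poles for any $F\in\mathscr H_{2-k}(v)$.
\item There is a Fuchsian group for which, with $k=2$ and $v=1$, the sums $\PP_R(\varphi_{-1}^i)(z)$ diverge at every $z\notin\Gamma i$.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects facts about circular means and derives a counting lemma from the theorem of Howe and Moore. Elliptic expansions are treated in Section \ref{sec:ell} and bounded solutions of the Poisson equation in Section \ref{sec:bounded}. We prove Theorem \ref{thm:main} and Corollary \ref{cor:theta} in Section \ref{sec:poincare}, Theorem \ref{thm:dual} in Section \ref{sec:dual}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

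\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
We use principal branches and set $F|_\kappa M(z):=(cz+d)^{-\kappa}F(Mz)$. A unitary multiplier system of weight $\kappa$ is a map $v$ from $\Gamma$ to the unit circle for which $F\mapsto\overline{v(M)}F|_\kappa M$ is an action of $\Gamma/\{\pm I\}$. If $v$ has weight $2-k$, then $\overline v$ has weight $k$. For $k\in\N$, both $v$ and $\overline v$ have both weights. The operators $\xi_{2-k}$ and, by Bol's identity, $D^{k-1}$ intertwine $|_{2-k}M$ with $|_kM$ for all $M\in G$.

A function is \emph{harmonic} of weight $\kappa$ if it is annihilated by $\Delta_\kappa:=-\xi_{2-\kappa}\circ\xi_\kappa$. In particular, $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$. A singularity at $\z$ has \emph{finite order} if $r_\z^NF$ is bounded near $\z$ for some $N$. We abbreviate $\Delta:=\Delta_{2-k}$ and $\xi:=\xi_{2-k}$. By ellipticity, locally bounded families of harmonic functions are normal, and locally uniform limits of harmonic functions may be differentiated termwise.

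For $F$ of weight $\kappa$ we put $[F]:=y^{\kappa/2}|F|$, and $\|F\|_p$ is the $L^p$-norm of $[F]$ on $\Gamma\backslash\HH$ for $d\mu:=y^{-2}dx\,dy$. A set is \emph{$\Gamma$-compact} if it lies in $\Gamma K$ with $K$ compact. For $F$ of weight $2-k$ and $g$ of weight $k$, one has
\begin{equation}\label{eq:stokes}
d(Fg\,dz)=-\big(g\,\overline{\xi F}\,y^k+F\,\overline{\xi_kg}\,y^{2-k}\big)d\mu .
\end{equation}
Hence, for smooth $F$ and $g$ of types $(2-k,v)$ and $(k,\overline v)$, with $F$ of $\Gamma$-compact support,
\begin{equation}\label{eq:adj}
\langle g,\xi F\rangle=-\langle F,\xi_kg\rangle,\qquad\|\xi F\|_2^2=\langle F,\Delta F\rangle .
\end{equation}
We also use the formulas
\begin{equation}\label{eq:X}
1-r_\z^2=\frac{4y\y}{|z-\overline\z|^2}=\cosh^{-2}\frac{d(z,\z)}2,\qquad X_\z'(z)=\frac{2i\y}{(z-\overline\z)^2}.
\end{equation}
For a positively oriented hyperbolic circle around $\z$, the second one gives
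\begin{equation}\label{eq:res}
\oint(z-\overline\z)^{-2}X_\z^j(z)\,dz=\frac\pi\y\,\delta_{j=-1}.
\end{equation}
Here $\delta_S$ is $1$ if $S$ holds and $0$ otherwise. If $M\in G$ and $M\varrho=\z$, then
\begin{equation}\label{eq:move}
X_\z(Mz)=\zeta X_\varrho(z),\qquad(z-\overline\z)^{k-2}\big|_{2-k}M=C(z-\overline\varrho)^{k-2},
\end{equation}
with constants satisfying $|\zeta|=1$ and $|C|^2=(\y/\eta)^{k-2}$. Finally, the orbit $\Gamma i$ is uniformly discrete, so a comparison of areas gives, uniformly in $z$,
\begin{equation}\label{eq:count}
\#\{M\in\Gamma:d(Mz,i)\leq R\}\ll e^R .
\end{equation}

\subsection{Circular means}
Parametrizing the circle $d(z,\z)=R$ by $\theta=\arg X_\z(z)$, we define
\[
A_RF(\z):=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{z-\overline\z}{2i\y}\Big)^{2-k}F(z)\,d\theta .
\]
By \eqref{eq:move}, $A_R$ commutes with $|_{2-k}M$ for all $M\in G$. Like every invariant integral operator, it therefore commutes with $\Delta$ (see \cite{Se}). Indeed, on the universal cover of $G$ it is a convolution, while $\Delta$ is the Casimir operator up to normalization. By \eqref{eq:X}, $[A_RF](\z)$ is at most $\cosh^{2-k}(R/2)$ times the ordinary mean of $[F]$ over the circle. Thus
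\begin{equation}\label{eq:contract}
\|A_RF\|_p\leq\cosh^{2-k}(R/2)\,\|F\|_p\qquad(p=1,\infty).
\end{equation}

For the rest of this section let $k=2$. Put $\gamma(t):=-\frac1{2\pi}\log\tanh\frac t2$ and
\[
\GG(z,w):=\gamma(d(z,w)),\qquad\GG_R:=\max\{\GG-\gamma(R),0\}.
\]
Then $\gamma(t)\gg e^{-t}$ for $t>0$, and $\gamma(t),\gamma'(t)=O(e^{-t})$ for $t\geq1$. Write $\GG_R*P(z):=\int_\HH\GG_R(z,w)P(w)d\mu(w)$. Jensen's formula in the coordinate $X_z$ gives, for smooth $U$,
\begin{equation}\label{eq:jensen}
U-A_RU=\GG_R*\Delta U,\qquad A_R(\GG(\cdot,w))(z)=\min\{\GG(z,w),\gamma(R)\}.
\end{equation}
Suppose that $\Gamma$ is of divergence type and that $P\geq0$ is continuous, $\Gamma$-invariant, and non-zero. Folding the integral shows that $\GG*P=\infty$, so
\begin{equation}\label{eq:infty}
\GG_R*P(z)\uparrow\infty\qquad(R\to\infty,\ z\in\HH).
\end{equation}
By \eqref{eq:jensen}, such a $P$ is never the Laplacian of a bounded smooth function.

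\subsection{Work of Howe and Moore}
Howe and Moore \cite{HM} proved that the matrix coefficients of a unitary representation of $G$ without non-zero invariant vectors tend to zero at infinity. We apply this to right translation on $L^2(\Gamma\backslash G,v)$. Invariant vectors exist only if $v=1$ and the covolume is finite, and they are then constant. In that case put $\nu:=\mu(\Gamma\backslash\HH)^{-1}$ and normalize Haar measure so that $\Gamma\backslash G$ has volume $\nu^{-1}$. Otherwise put $\nu:=0$. For square integrable $P,Q$ of type $(0,v)$, we obtain
\begin{equation}\label{eq:mix}
\lim_{R\to\infty}\langle A_RP,Q\rangle=\nu\int_{\Gamma\backslash\HH}P\,d\mu\int_{\Gamma\backslash\HH}\overline Q\,d\mu,
\end{equation}
where the right-hand side means $0$ if $\nu=0$.

For $h\in G$ let $\ell(h):=d(hi,i)$. The difference between a sharp truncation of $\GG$ and the truncation $\GG_R$ is
\[
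\mathcal E_R(h;z,w):=\delta_{\ell(h)\leq R}\,\GG(hz,w)-\GG_R(hz,w).
\]
We sum it over $\Gamma$ by the mixing method of Eskin and McMullen \cite{EM}.

\begin{lemma}\label{lem:count}
Uniformly for $z,w$ in a compact set $K$, we have
\[
\sum_{M\in\Gamma}\overline{v(M)}\,\mathcal E_R(M;z,w)=\nu\int_G\mathcal E_R(h;z,w)\,dh+o(1)\qquad(R\to\infty).
\]
\end{lemma}
\begin{proof}
We drop $z,w$ from the notation and put $t:=d(hz,w)$, so that $|t-\ell(h)|\leq c$ with $c=c(K)$. Then $\mathcal E_R(h)$ equals $\gamma(\max\{t,R\})$ if $\ell(h)\leq R$, and $\gamma(R)-\gamma(\min\{t,R\})$ otherwise. For large $R$ it is therefore $O(e^{-R})$, and it vanishes if $\ell(h)>R+c$. In particular, $\int_G|\mathcal E_R|=O(1)$.

Fix $0<\varepsilon<1$ and a compact neighborhood $O$ of $I$ whose elements move each point of $K\cup\{i\}$ by at most $\varepsilon$. Replacing $h$ by $x^{-1}hx'$ with $x,x'\in O$ changes $t$ and $\ell(h)$ by at most $2\varepsilon$. Hence
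\begin{equation}\label{eq:osc}
|\mathcal E_R(x^{-1}hx')-\mathcal E_R(h)|\ll e^{-R}\big(\varepsilon\,\delta_{\ell(h)\leq R+c+2}+\delta_{|\ell(h)-R|\leq2\varepsilon}\big).
\end{equation}
Choose a continuous $\alpha\geq0$ supported in $O$ with integral $1$, and set
\[
\alpha_v(x):=\sum_{M\in\Gamma}\overline{v(M)}\alpha(Mx),\qquad C_v(h):=\int_{\Gamma\backslash G}\alpha_v(x)\overline{\alpha_v(xh)}\,dx .
\]
The function $C_v$ is bounded and tends to $\nu$ at infinity. For bounded $E$ of compact support, unfolding gives
\begin{equation}\label{eq:unfold}
\sum_{M\in\Gamma}\overline{v(M)}\iint E(x^{-1}Mx')\alpha(x)\alpha(x')\,dx\,dx'=\int_GE(h)C_v(h)\,dh .
\end{equation}
For $E=\mathcal E_R$, the right-hand side is $\nu\int_G\mathcal E_R+o(1)$, because $\int_G|\mathcal E_R|=O(1)$ and $\sup|\mathcal E_R|\to0$.

Next apply \eqref{eq:unfold} with the trivial character and $E=\delta_{|\ell(h)-R|\leq4\varepsilon}$. For $R$ large in terms of $\varepsilon$, it shows that $\#\{M:|\ell(M)-R|\leq2\varepsilon\}\ll\varepsilon e^R$, with a constant independent of $\varepsilon$. By \eqref{eq:osc} and \eqref{eq:count}, the sum in the lemma thus differs by $O(\varepsilon)$ from the left-hand side of \eqref{eq:unfold} for $E=\mathcal E_R$. Let $R\to\infty$ and then $\varepsilon\to0$.
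\end{proof}

\section{Seeds and elliptic expansions}\label{sec:ell}

The local statements of this section are essentially contained in \cite[Theorem 1.1]{Fa} and, for even $k$, in \cite[Propositions 2.2 and 2.3]{BJK}. We give short proofs in our normalization. Abbreviate $X=X_\z$, $r=r_\z$, and $t=r^2$. For a function $f$ of one variable, differentiation and \eqref{eq:X} give
\begin{equation}\label{eq:mode}
\xi\big((z-\overline\z)^{k-2}X^nf(t)\big)=-(4\y)^{k-1}\,t^{n+1}(1-t)^{2-k}\,\overline{f'(t)}\;\psi^\z_{-n-1}.
\end{equation}

\begin{lemma}\label{lem:seed}
We have $\xi(\varphi_n^\z)=(4\y)^{k-1}\psi_{-n-1}^\z$ and, for $k\in\N$,
\[
D^{k-1}(\varphi_n^\z)=(k-2)!\,(-\y/\pi)^{k-1}\psi_{n+1-k}^\z .
\]
Moreover, $[\varphi_n^\z]$ and $[\psi_n^\z]$ are $O(e^{-\frac k2d(z,\z)})$ for $d(z,\z)\geq1$.
\end{lemma}
\begin{proof}
The first formula is a case of \eqref{eq:mode}, and the estimates follow from \eqref{eq:X}. For $k\in\N$, substituting $X/w$ for the variable of integration gives
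\[
\varphi_n^\z=(z-\overline\z)^{k-2}\int_X^{1/\overline X}w^{n+1-k}(w-X)^{k-2}\,dw,
\]
where the path is a line segment. Applying $\partial_X^{k-1}$ to the integral gives $(-1)^{k-1}(k-2)!\,X^{n+1-k}$. The claim now follows from Bol's identity for the M\"obius map $X$, which reads
\[
D^{k-1}\big((z-\overline\z)^{k-2}\Phi(X)\big)=(\y/\pi)^{k-1}(z-\overline\z)^{-k}\partial_X^{k-1}\Phi.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exp}
A harmonic function $F$ of weight $2-k$ on a punctured disc around $\z$, with at most a singularity of finite order at $\z$, has a unique expansion \eqref{eq:exp} around $\z$. The first sum is finite and the second is harmonic on the whole disc. If $F$ is harmonic near the closed disc of radius $R$ around $\z$, then $A_RF(\z)=F(\z)$.
\end{proposition}
\begin{proof}
Expand $(z-\overline\z)^{2-k}F$ in a Fourier series in $\arg X$. Since $\Delta$ commutes with the stabilizer of $\z$ in $G$, each term $(z-\overline\z)^{k-2}X^nf(t)$ is harmonic. By \eqref{eq:mode}, this means that $t^{n+1}(1-t)^{2-k}f'(t)$ is constant. So the term is a linear combination of $\varphi_n^\z$ and $e_n^\z$.

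As $r\to0$, the function $|\varphi_n^\z|$ grows like $r^{-|n|}$, or like $|\log r|$ if $n=0$. The $e_n^\z$ are smooth, since for $n<0$
\[
e_n^\z=B_n^{-1}(z-\overline\z)^{k-2}\,\overline X^{\,-n}\int_0^1s^{-n-1}(1-r^2s)^{k-2}\,ds .
\]
Thus only finitely many $\varphi_n^\z$ occur, and none if $F$ is smooth. In the smooth case the term with $n=0$ is a multiple of $e_0^\z$, which gives the mean value property.

The second sum in \eqref{eq:exp} converges absolutely on each circle $r=r_0$, being the Fourier series of a smooth function. For $r\leq r_0$ we have $|e_n^\z|\asymp C_nr^{|n|}$ for certain $C_n>0$, with implied constants independent of $n$. So the sum converges uniformly for $r\leq r_0$ and is harmonic there.
\end{proof}

By \eqref{eq:move}, if $M\varrho=\z$, then
\begin{equation}\label{eq:equiv}
\varphi_n^\z|_{2-k}M=C\zeta^n\varphi_n^\varrho,\qquad e_n^\z|_{2-k}M=C\zeta^ne_n^\varrho .
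\end{equation}
Hence taking principal parts commutes with the slash operator. The same holds in weight $k$.

\section{Bounded solutions of the Poisson equation}\label{sec:bounded}

For $k=2$ and $v=1$, the statements of this section are close to classical potential theory on open Riemann surfaces (see \cite{AS}). We prove them directly, allowing multipliers and torsion.

\begin{lemma}\label{lem:exist}
Let $k=2$, and let $P$ be smooth of type $(0,v)$ with $\Gamma$-compact support. If $v=1$, assume that $\int_{\Gamma\backslash\HH}P\,d\mu=0$. Then $\Delta U=P$ has a bounded smooth solution of type $(0,v)$.
\end{lemma}
\begin{proof}
If $v=1$, we may assume that $P$ is real. Choose a closed disc $K$ with $\operatorname{supp}P\subset\Gamma K$. For $\lambda>0$, the kernel of $(\Delta+\lambda)^{-1}$ on $\HH$ is a positive function of the distance with integral $1/\lambda$. Convolving it with $P$ gives a bounded smooth $U_\lambda$ of type $(0,v)$ with $(\Delta+\lambda)U_\lambda=P$. If $v=1$, then $\int_{\Gamma\backslash\HH}U_\lambda\,d\mu=0$ by Fubini's theorem.

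For $W=\operatorname{Re}(\zeta U_\lambda)$ with $|\zeta|=1$, we claim that
\begin{equation}\label{eq:max}
W\leq\max\{0,\sup\nolimits_{\Gamma K}W\}.
\end{equation}
The function $L:=\log\cosh d(z,i)\geq0$ satisfies $\Delta L\geq-2$. For $\varepsilon>0$, the function $W-\varepsilon L$ attains its maximum at some point, and $\Delta W\geq-2\varepsilon$ there. If this point is not in $\Gamma K$, then $\Delta W=-\lambda W$ at it, so $W\leq2\varepsilon/\lambda$ at it. Thus $W-\varepsilon L\leq\max\{2\varepsilon/\lambda,\sup_{\Gamma K}W\}$ everywhere. Letting $\varepsilon\to0$ gives \eqref{eq:max}.

In particular, $N_\lambda:=\sup|U_\lambda|$ is attained on $K$. Suppose that $N_\lambda\to\infty$ along a sequence $\lambda\to0$. The functions $U_\lambda/N_\lambda$ are bounded by $1$, and their Laplacians tend to zero uniformly. By interior estimates, a subsequence converges locally uniformly to a harmonic function of type $(0,v)$ whose modulus attains the maximum $1$. The limit is therefore a constant of modulus $1$, which forces $v=1$. The constant is then $\pm1$, so $\pm U_\lambda>0$ on $\Gamma K$ for some $\lambda$. By \eqref{eq:max}, $\pm U_\lambda\geq0$ everywhere. This contradicts $\int_{\Gamma\backslash\HH} U_\lambda\,d\mu=0$.

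Hence $N_\lambda$ stays bounded as $\lambda\to0$, and a subsequence of the $U_\lambda$ converges to the desired solution.
\end{proof}

For any $k\geq2$, let $\mathscr U$ be the space of smooth $U$ of type $(2-k,v)$ such that $[U]=O(m_\Gamma)$ on $\HH$ and $\Delta U$ has $\Gamma$-compact support. By \eqref{eq:contract}, the functions $[A_RU]$ are uniformly bounded. So every sequence $R\to\infty$ has a subsequence along which $A_RU$ converges as a distribution. We call the resulting functions the \emph{limit points} of $A_RU$.

\begin{proposition}\label{prop:U}
Let $U\in\mathscr U$ and $P:=\Delta U$.
\begin{enumerate}
\item In the exceptional case, $\int_{\Gamma\backslash\HH}P\,d\mu=0$.
\item The limit points of $A_RU$ are constant in the exceptional case and zero otherwise. If $P=0$, then the same holds for $U$ itself.
\item The function $\xi U$ is square integrable and orthogonal to $S_k(\overline v)$.
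\end{enumerate}
\end{proposition}
\begin{proof}
(1) Otherwise a multiple of $P$ differs from a non-zero smooth $P_1\geq0$ of $\Gamma$-compact support by a function of integral zero. By Lemma \ref{lem:exist}, $P_1$ is then the Laplacian of a bounded function. This is excluded by \eqref{eq:jensen} and \eqref{eq:infty}.

(2) For $k>2$, use \eqref{eq:contract}. If $k=2$ and $\Gamma$ is of convergence type, then \eqref{eq:jensen} gives
\[
|A_RU(z)|\ll\sum_{M\in\Gamma}\min\{\GG(Mz,i),\gamma(R)\},
\]
which tends to zero for $z\notin\Gamma i$ by dominated convergence.

Now let $k=2$ and let $\Gamma$ be of divergence type. A limit point $W$ is bounded and of type $(0,v)$. By \eqref{eq:mix} and (1), $\Delta W=\lim A_RP=0$. Thus
\[
\Delta(-|W|^2)=2y^2\big(|\partial_xW|^2+|\partial_yW|^2\big)
\]
is non-negative, $\Gamma$-invariant, and the Laplacian of a bounded function. It vanishes by \eqref{eq:jensen} and \eqref{eq:infty}. So $W$ is constant, and it is zero unless $v=1$.

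For the last claim, note that $A_RU=U$ if $P=0$.

(3) By the mean value property, $U_R:=U-A_RU$ is supported within distance $R$ of $\operatorname{supp}P$. Hence \eqref{eq:adj} shows that $\xi U_R$ is orthogonal to $S_k(\overline v)$. With \eqref{eq:contract}, it also gives
\[
\|\xi U_R\|_2^2=\langle U_R,P-A_RP\rangle\leq4\|U\|_\infty\|P\|_1 .
\]
By (2), $\xi U_R\to\xi U$ as distributions. By the bound just proved, the convergence also holds weakly in $L^2$. Both claims follow.
\end{proof}

We also need a residue theorem.

\begin{lemma}\label{lem:residue}
In the exceptional case, let $f$ be smooth, square integrable, and of type $(2,1)$. If $\xi_2f$ has $\Gamma$-compact support, then $\int_{\Gamma\backslash\HH}\xi_2f\,d\mu=0$.
\end{lemma}
\begin{proof}
The functions $\xi_2f$ in question form a vector space. By Lemma \ref{lem:exist} and Proposition \ref{prop:U} (3), it contains all smooth invariant functions of $\Gamma$-compact support and integral zero. If the lemma were false, it would therefore contain a non-zero $P=\xi_2f\geq0$.

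The function $W_R:=\GG_R*P\geq0$ is smooth and has $\Gamma$-compact support. By \eqref{eq:jensen}, $\Delta W_R=\GG_R*\Delta P=P-A_RP\leq P$. So \eqref{eq:adj} gives
\[
\|\xi W_R\|_2^2\leq\langle W_R,P\rangle=-\langle f,\xi W_R\rangle\leq\|f\|_2\|\xi W_R\|_2 .
\]
Hence $\langle W_R,P\rangle\leq\|f\|_2^2$ for all $R$, contradicting \eqref{eq:infty}.
\end{proof}

\section{Convergence of the Poincar\'e series and the proof of Theorem \ref{thm:main}}\label{sec:poincare}

A \emph{smooth seed} is a smooth function $\phi$ on $\HH$ such that $\Delta\phi$ has compact support and $[\phi]=O(e^{-\frac k2d(z,i)})$. It is \emph{admissible} if the case is not exceptional or if $\int_\HH\Delta\phi\,d\mu=0$. We use the notation $\PP_R$ for arbitrary functions. If $p$ has compact support, then $\PP(p)$ denotes the locally finite sum over all of $\Gamma$.

\begin{lemma}\label{lem:key}
Let $k=2$, let $\phi$ be an admissible smooth seed, and let $U$ be a smooth function with $\Delta U=\PP(\Delta\phi)$. Then there is a constant $C_\phi$, which vanishes if $\nu=0$, such that locally uniformly
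\[
\PP_R(\phi)=U-A_RU+C_\phi+o(1)\qquad(R\to\infty).
\]
\end{lemma}
\begin{proof}
Put $p:=\Delta\phi$. By the maximum principle, $\phi=\GG*p$. By \eqref{eq:jensen},
\[
U(z)-A_RU(z)=\sum_{M\in\Gamma}\overline{v(M)}\,(\GG_R*p)(Mz).
\]
Therefore
\[
\PP_R(\phi)(z)-U(z)+A_RU(z)=\int_\HH p(w)\sum_{M\in\Gamma}\overline{v(M)}\,\mathcal E_R(M;z,w)\,d\mu(w).
\]
By Lemma \ref{lem:count}, this equals
\[
\nu\int_{\ell(h)\leq R}\phi(hz)\,dh-\nu\int_\HH p(w)\int_G\GG_R(hz,w)\,dh\,d\mu(w)+o(1).
\]
This proves the lemma if $\nu=0$.

If $\nu\neq0$, the case is exceptional, so $\int_\HH p\,d\mu=0$. The second term then vanishes, because its inner integral does not depend on $w$. In the first term we may replace $\phi$ by its average $\phi^\circ$ over the rotations around $i$. For $z$ far from $i$, \eqref{eq:jensen} gives $\phi^\circ(z)=\GG(z,i)\int_\HH p\,d\mu=0$. So $\phi^\circ$ has compact support. For large $R$ the first term thus equals $\nu\int_G\phi^\circ(hz)\,dh$, which depends on neither $z$ nor $R$.
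\end{proof}

\begin{proposition}\label{prop:smooth}
For an admissible smooth seed $\phi$, the sums $\PP_R(\phi)$ converge to some $U\in\mathscr U$ with $\Delta U=\PP(\Delta\phi)$, locally uniformly with all derivatives. In the exceptional case with infinite covolume, this holds after subtracting bounded constants.
\end{proposition}
\begin{proof}
If $\Delta U=\PP(\Delta\phi)$, then $H_R:=U-\PP_R(\phi)$ is harmonic on any given disc for large $R$. So it suffices to prove locally uniform convergence.

For $k>2$, the series converges absolutely, and \eqref{eq:count} gives $\sum_Me^{-\frac k2d(Mz,i)}\ll m_\Gamma(z)$.

If $k=2$ and $\Gamma$ is of convergence type, the series again converges absolutely. We only need to show that $\sum_Me^{-d(Mz,i)}$ is bounded. Let $K$ be a closed disc around $i$ whose boundary avoids $\Gamma i$. On $\Gamma K$ the sum is bounded by continuity and invariance. The finite partial sums of $\sum_M\GG(Mz,i)$ are harmonic outside $\Gamma K$ and vanish at the boundary of $\HH$. By the maximum principle, they are bounded outside $\Gamma K$ by the maximum of the full sum on $\partial K$. This suffices, since $\gamma(t)\gg e^{-t}$.

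Finally, let $k=2$ and let $\Gamma$ be of divergence type. Lemma \ref{lem:exist} provides $U\in\mathscr U$ with $\Delta U=\PP(\Delta\phi)$. Its hypothesis holds because $\int_{\Gamma\backslash\HH}\PP(\Delta\phi)\,d\mu=2\int_\HH\Delta\phi\,d\mu$ for $v=1$. By Lemma \ref{lem:key},
\[
H_R=A_RU-C_\phi+o(1).
\]
Thus the $H_R$ are locally bounded and form a normal family. Each subsequential limit is a limit point of $A_RU$ minus $C_\phi$, so Proposition \ref{prop:U} (2) applies. If $v\neq1$, it gives $H_R\to0$. If $v=1$, it gives $H_R-H_R(i)\to0$, and we take $c_R:=-H_R(i)$. If moreover the covolume is finite, then $A_RU$ has only one limit point by \eqref{eq:mix}. In that case $H_R$ tends to a constant, which we absorb into $U$.
\end{proof}

To apply this to a seed $\varphi=\sum b_{\z,n}\varphi_n^\z$, fix a smooth real function $\chi$ of compact support in $[0,1)$ which equals $1$ near $0$. Put
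\[
\varphi^\flat:=\sum b_{\z,n}\,\chi(r_\z^2)\,\varphi_n^\z,\qquad\varphi^\sharp:=\varphi-\varphi^\flat .
\]
Then $\varphi^\flat$ has compact support, and $\varphi^\sharp$ is a smooth seed by Lemma \ref{lem:seed}. For $k=2$, apply \eqref{eq:stokes} with $F=1$ and $g=\xi\varphi^\sharp$, and use \eqref{eq:res}. This gives
\[
\int_\HH\overline{\Delta\varphi^\sharp}\,d\mu=2\pi i\sum_{\z\in\HH}\operatorname{Res}_\z(\xi\varphi)=4\pi\sum_\z\overline{b_{\z,0}} .
\]
Hence the three notions of admissibility, for $\varphi$, $\xi\varphi$, and $\varphi^\sharp$, are equivalent.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Proposition \ref{prop:smooth}, applied to $\varphi^\sharp$, gives the convergence and shows that
\begin{equation}\label{eq:split}
\PP(\varphi)=\PP(\varphi^\flat)+U\qquad\text{with }U\in\mathscr U .
\end{equation}
Hence $\PP(\varphi)\in\mathscr H_{2-k}(v)$.

Conversely, let $F\in\mathscr H_{2-k}(v)$, and choose representatives $\z_j$ of its orbits of singularities. Divide the principal part at each $\z_j$ by the order of the stabilizer of $\z_j$ in $\Gamma$, and let $\varphi$ be the sum of the results. By \eqref{eq:equiv} and Proposition \ref{prop:exp}, $F-\PP(\varphi^\flat)$ is smooth. It lies in $\mathscr U$ and has Laplacian $\PP(\Delta\varphi^\sharp)$, so $\varphi$ is admissible by Proposition \ref{prop:U} (1). Now $F-\PP(\varphi)$ is a harmonic element of $\mathscr U$. By Proposition \ref{prop:U} (2), it is zero, or a constant in the exceptional case.

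(2) and (3) By Lemma \ref{lem:seed}, every admissible $\psi$ equals $\xi\varphi$ for an admissible seed $\varphi$. Since $\Psi_{\overline v,R}(\xi\varphi)=\xi\PP_R(\varphi)$, these sums converge to $\xi\PP(\varphi)$. The limit lies in $\mathbb S_k(\overline v)$ by \eqref{eq:split} and Proposition \ref{prop:U} (3). For $k\in\N$ we likewise have $D^{k-1}\PP_R(\varphi)=\Psi_{v,R}(D^{k-1}\varphi)$, and $D^{k-1}\varphi$ is admissible by Lemma \ref{lem:seed} and \eqref{eq:res}. Lemma \ref{lem:seed} now gives (3).

Let $g\in S_k(\overline v)$ have the expansions $g=\sum_{m\geq0}c_{g,\z}(m)\psi_m^\z$. By \eqref{eq:split}, Proposition \ref{prop:U} (3), and unfolding,
\[
\langle g,\xi\PP(\varphi)\rangle=2\,\mathrm{p.v.}\!\int_\HH g\,\overline{\xi\varphi^\flat}\,y^k\,d\mu .
\]
Using \eqref{eq:stokes} and then \eqref{eq:res}, we obtain
\[
\langle g,\xi\PP(\varphi)\rangle=2\sum_{\z,n} b_{\z,n}\lim_{\varepsilon\to0}\oint_{r_\z=\varepsilon}\varphi_n^\z\,g\,dz=2\pi\sum_\z\sum_{n<0}\frac{b_{\z,n}B_n}{\y}\,c_{g,\z}(-n-1).
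\]
This has two consequences. First, $\Psi_{\overline v}(\psi)$ is orthogonal to $S_k(\overline v)$ if $\psi$ only involves negative indices. Second, a form $g$ orthogonal to all $\Psi_{\overline v}(\psi_m^\z)$ with $m\geq0$ vanishes, which proves the density statement.

Given $f\in\mathbb S_k(\overline v)$, form $\psi$ from its principal parts as in (1), and write $\psi=\xi\varphi$. Then $f-\xi\PP(\varphi^\flat)$ is smooth and square integrable, and its image under $\xi_k$ is $-\PP(\Delta\varphi^\sharp)$. So $\psi$ is admissible by Lemma \ref{lem:residue}, and $f-\Psi_{\overline v}(\psi)\in S_k(\overline v)$. If $f$ is orthogonal to $S_k(\overline v)$, this difference is orthogonal to itself and vanishes. The parts of $\psi$ with $-k<n<0$ and with $n\leq-k$ are both admissible, and splitting $\psi$ in this way gives the decomposition. The sum is direct, because a form orthogonal to $S_k(\overline v)$ is determined by its principal parts.

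(4) The parts of an admissible seed with $n<0$, $0\leq n\leq k-2$, and $n\geq k-1$ are admissible. So (1) gives the decomposition, which is direct by Proposition \ref{prop:U} (2). The table, the surjectivity, and the density follow from (3) and from (2), applied to both $v$ and $\overline v$. By Lemma \ref{lem:seed}, the principal part of $\xi F$ at $\varrho$ determines, and is determined by, the $b_{F,\varrho}(n)$ with $n\geq0$. The same holds for $D^{k-1}F$ and the $b_{F,\varrho}(n)$ with $n\leq k-2$. Hence the four maps preserve the set of singular points, and they are injective by Proposition \ref{prop:U} (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Write $f(z)\,dz=\Phi(X)\,dX$ with $X=X_i(z)$. Then $\Phi$ is holomorphic near the unit circle. For $|X|$ close to $1$ put $\phi:=\int_{1/\overline X}^X\Phi(w)\,dw$, integrating along the line segment, and extend $\phi$ smoothly to $\HH$. This is a smooth seed of weight zero, and $f-\partial_z\phi$ has compact support. Stokes' theorem gives $\int_\HH\Delta\phi\,d\mu=2i\int_\R f$, so $\phi$ is admissible. Now apply $\partial_z$ in Proposition \ref{prop:smooth} and add the locally finite series formed with $f-\partial_z\phi$.
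\end{proof}

\section{Reciprocity and the proof of Theorem \ref{thm:dual}}\label{sec:dual}

Duality already holds for the partial sums. As in \cite{BF,BJK}, the tool is Stokes' theorem, but we apply it on $\HH$ rather than on the quotient.

\begin{lemma}\label{lem:recip}
For seeds $\varphi,\varphi'$ and $M\in G$, we have
\[
\{\varphi|_{2-k}M,\varphi'|_{2-k}M\}=\{\varphi,\varphi'\}=\overline{\{\varphi',\varphi\}} .
\]
\end{lemma}
\begin{proof}
The first equality follows from \eqref{eq:equiv} and $|C|^2=(\y/\eta)^{k-2}$. For the second we may take $\varphi=\varphi_n^\z$ and $\varphi'=\varphi_m^\varrho$. If $\z=\varrho$, both sides vanish. Otherwise consider
\[
\omega(\varphi,\varphi'):=\varphi\,\xi(\varphi')\,dz-\overline{\varphi'\,\xi(\varphi)\,dz} .
\]
This form is closed away from $\z$ and $\varrho$ by \eqref{eq:stokes}. By Lemma \ref{lem:seed}, its integral over the circle of radius $R$ around $i$ is $O(e^{(1-k)R})$. So its integrals over small circles around $\varrho$ and $\z$ sum to zero.

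Around $\varrho$, insert the expansion of $\varphi$. Only the term $e_m^\varrho$ contributes. The integral of $\omega(\varphi_m^\varrho,\varphi_m^\varrho)$ vanishes, since $\oint\varphi_m^\varrho\,\xi(\varphi_m^\varrho)\,dz$ is real by \eqref{eq:res}. We may therefore replace $e_m^\varrho$ by $(z-\overline\varrho)^{k-2}X_\varrho^m$, which is annihilated by $\xi$. Lemma \ref{lem:seed} and \eqref{eq:res} then give
\[
\oint\omega(\varphi,\varphi')=(4\eta)^{k-1}\frac\pi\eta\,a_{\varphi,\varrho}(m)=4^{k-1}\pi\{\varphi,\varphi'\}.
\]
Since $\omega(\varphi,\varphi')=-\overline{\omega(\varphi',\varphi)}$, the integral around $\z$ is $-4^{k-1}\pi\overline{\{\varphi',\varphi\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
By Lemma \ref{lem:recip}, the pairing is Hermitian on seeds and invariant under the action $\varphi\mapsto\overline{v(M)}\varphi|_{2-k}M$. Since $\Gamma_R$ is closed under inversion, it follows that
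\[
\{\PP_R(\varphi),\varphi'\}=\overline{\{\PP_R(\varphi'),\varphi\}} .
\]
In the exceptional case $e_0^\varrho=1$, so constants pair to zero with admissible seeds. Elliptic coefficients of a harmonic function are given by integrals over a circle, so we may let $R\to\infty$. This proves the first claim, and \eqref{eq:dual1} is a special case of it.

Now let $m,n\geq0$. The principal parts of $\PP(\varphi_n^\z)$ involve no negative index, and $\xi e^\varrho_{-m-1}=-B_{-m-1}^{-1}(4\eta)^{k-1}\psi_m^\varrho$. So Theorem \ref{thm:main} (3) gives
\[
\y^{k-1}c^\z_\varrho(-n-1,m)=-B_{-m-1}^{-1}\,\eta^{k-1}\,\overline{a^\z_\varrho(n,-m-1)} .
\]
Inserting \eqref{eq:dual1} yields \eqref{eq:dual2}.
\end{proof}

\section{Two counterexamples and the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Weights $k<2$}
The following construction is modeled on the zero modes of Aharonov and Casher \cite{AC}.

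\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm(1)}]
Let $u:\HH\to\Omega:=\C\setminus\Z[i]$ be a universal covering, and let $\Gamma\subset G$ be the preimage of its deck group. Let $\sigma$ be the Weierstrass $\sigma$-function of $\Z[i]$, and put $\kappa:=2-k>0$. Neither $u'$ nor $\sigma(u)$ vanishes on $\HH$, so we can choose a holomorphic branch of
\[
\Phi:=(u')^{\kappa/2}\sigma(u)^{-\kappa/4}.
\]
The function $[\Phi]=(y|u'|)^{\kappa/2}|\sigma(u)|^{-\kappa/4}$ is $\Gamma$-invariant. Hence $\Phi$ has type $(\kappa,v)$ for a unitary multiplier system $v$.

Let $s$ be the Euclidean distance from $u$ to $\Z[i]$. Since $|\sigma(w)|e^{-\pi|w|^2/2}$ is periodic, we have $|\sigma(u)|\asymp s\,e^{\pi|u|^2/2}$. The quantity $y|u'|$ is the reciprocal of the hyperbolic density of $\Omega$. It is periodic in $u$, and it is $O(s\log(2/s))$ by the standard behavior at a puncture. Thus
\[
[\Phi]\ll e^{-\pi\kappa|u|^2/8}.
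\]
Each lattice square has hyperbolic area $2\pi$. So $[q(u)\Phi]\in L^1(\Omega)\cap L^2(\Omega)$ for every polynomial $q$.

Let $f$ be meromorphic of type $(k,\overline v)$ with finitely many orbits of poles, and suppose that $[f]$ is bounded or square integrable near infinity. Then $\omega:=q(u)\Phi f\,dz$ is a meromorphic differential on $\Omega$ whose hyperbolic norm is integrable outside a compact set. Since the metric is complete, there are smooth compactly supported functions $\chi_j$ on $\Omega$ with uniformly bounded gradients which are eventually $1$ on each compact set. Then $\int d\chi_j\wedge\omega\to0$, so the residues of $\omega$ sum to zero by Stokes' theorem. If $f$ had a pole, we could choose $q$ so that $\omega$ has exactly one pole, of order one. This is impossible, so $f$ is holomorphic.

This applies to every $f\in\mathbb S_k(\overline v)$. It also applies to $f=\xi F$ with $F\in\mathscr H_{2-k}(v)$. Indeed, interior estimates on discs of radius one are uniform by $G$-invariance, and they show that $[\xi F]$ is bounded near infinity.
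\end{proof}

\subsection{Oscillation of the additive constant}
We use a theorem of Hejhal \cite{He}: if pointed hyperbolic domains in $\widehat\C$ converge in the sense of Carath\'eodory to a hyperbolic domain, then their normalized universal coverings converge locally uniformly.

\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm(2)}]
Consider countable compact sets $Z$ consisting of $0$, $\pm1$, and further points within distance $\frac1{10}$ of $\pm1$. Let $u_Z:\HH\to\widehat\C\setminus Z$ be the universal covering which has a pole with positive residue at $i$. Fix a continuous $\vartheta:\widehat\C\to\C$ with $\vartheta(w)=w$ for $|w|\leq2$, and a test function $Q$ on $\HH$ with integral $1$. Set
\[
I_R(Z):=\int_\HH Q\cdot A_R(\vartheta\circ u_Z)\,d\mu .
\]
If $Z$ is finite, then \eqref{eq:mix} shows that $I_R(Z)$ tends to the hyperbolic mean value $I(Z)$ of $\vartheta$ on $\widehat\C\setminus Z$.

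Start with $Z_0:=\{0,\pm1\}$ and $\varepsilon_0:=\frac1{10}$. Given $Z_{j-1}$ and $\varepsilon_{j-1}$, form $Z_j$ by adding $N$ points within distance $\varepsilon_{j-1}$ of $w_j:=(-1)^j$. The total area $2\pi(\#Z_j-2)$ tends to infinity with $N$. By the Schwarz--Pick lemma, the area of $\{|w-w_j|>\frac15\}$ is at most its area in the complement of $Z_{j-1}\cup\{|w-w_j|\leq\frac1{10}\}$. The latter is finite and independent of $N$. So for large $N$ we have $|I(Z_j)-w_j|<\frac14$. Choose $R_j\geq j$ with $|I_{R_j}(Z_j)-w_j|<\frac13$. By Hejhal's theorem, there is $0<\varepsilon_j\leq\varepsilon_{j-1}/2$ such that
\[
|I_{R_j}(Z)-w_j|<\tfrac12
\]
whenever $Z\supset Z_j$ and $Z\setminus Z_j$ lies within distance $\varepsilon_j$ of $\{\pm1\}$. The set $Z:=\bigcup_jZ_j$ is countable and compact, and it satisfies these conditions for all $j$. Hence $I_R(Z)$ has no limit.

Let $\Gamma\subset G$ be the preimage of the deck group of $u_Z$. The poles of $u_Z$ are simple and form the orbit $\Gamma i$. So there is a non-zero multiple $\varphi$ of $\varphi_{-1}^i$ for which $U:=u_Z-\PP(\varphi^\flat)$ is smooth, and then $\Delta U=\PP(\Delta\varphi^\sharp)$.

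Suppose that $\PP_R(\varphi)$ converges at some $z\notin\Gamma i$. By Proposition \ref{prop:smooth}, $\PP_R(\varphi^\sharp)$ then converges locally uniformly. By Lemma \ref{lem:key}, $\int_\HH Q\cdot A_RU\,d\mu$ converges. The function $U-\vartheta\circ u_Z$ is continuous with $\Gamma$-compact support, so \eqref{eq:mix} applies to it. It follows that $I_R(Z)$ converges, which is a contradiction.
\end{proof}

\end{document}
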